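\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TO}{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Orthogonal polynomials for a weight with a jump on $[-1,1]$:\\
asymptotics without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic theorems of Foulqui\'e Moreno,
Mart\'{\i}nez-Finkelshtein and Sousa for polynomials orthogonal with respect
to an analytically modified Jacobi weight with a jump. We obtain the two-term
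expansions off the interval and across the jump, those of the leading and
recurrence coefficients, all with error $\OO(1/n^2)$, and the scaling limit of
the Christoffel--Darboux kernel.

The proof works with one scalar function and deforms no contours. Error terms
may grow like any fixed power of the inverse distance to the interval. On this
scale, a single Wronskian with Kummer's function, the same for the endpoints
and for the jump, shows that the scalar function is holomorphic up to a small
error. A quantitative form of Liouville's theorem, applied twice, then
determines it.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Szeg\H{o}'s theory \cite{Szego} describes the leading behavior of orthogonal
polynomials off $[-1,1]$ under very weak hypotheses. For correction terms, and
for the behavior at a singular point of the weight, the standard tool is the
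matrix Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK}, analyzed
by the steepest descent method of Deift and Zhou \cite{DZ}. It was applied to
modified Jacobi weights in \cite{KMVV} and to a Gaussian weight with a jump in
\cite{IK}. Building on both papers, Foulqui\'e Moreno,
Mart\'{\i}nez-Finkelshtein and Sousa \cite{FMS} treated
\[
 w_c(x)=(1-x)^\alpha(1+x)^\beta h(x)\,\Xi_c(x),\qquad \alpha,\beta>-1,\quad c>0,
\]
where $h$ is positive and real analytic on $[-1,1]$, $\Xi_c=1$ on $[-1,0)$ and
$\Xi_c=c^2$ on $[0,1]$. Their formulas for the recurrence coefficients settled
a case of a conjecture of Magnus \cite{Magnus}. More general singularities
were handled by the same method in \cite{FMS2,DIK}. The limit of the
Christoffel--Darboux kernel is now known under far weaker hypotheses, through
the theory of de Branges spaces \cite{ELW}, but that result does not give the
expansions considered here.

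We prove all five theorems of \cite{FMS} by a simpler argument. It needs no
matrix problem, no lenses, no matching of parametrices, no separate analysis
at the endpoints and no small-norm theory. Beyond basic facts on analytic
functions and orthogonal polynomials, it uses only the classical formulas
\eqref{connection}--\eqref{Usmall} for Kummer's functions.

The simplification comes from the way errors are measured. Put $x=\cos t$ and
accept any error of the form $n^{-2}|\Im t|^{-N}$, with $N$ fixed but
arbitrary. The oscillating factor $e^{-2n|\Im t|}$, which is the reason for
opening lenses, is such an error. So is the remainder in the asymptotic series
of a local model, even near the singular point. Nothing is lost, because for a
function holomorphic across the real axis the factor $|\Im t|^{-N}$ can be
removed afterwards.

Several ingredients have predecessors. Treating a polynomial and its function
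of the second kind as one scalar object goes back to Nuttall \cite{Nuttall}.
Piorkowski \cite{Piorkowski} used a priori $L^p$ bounds to dispense with local
parametrices, while keeping the lenses and the matrix problem. Confluent
hypergeometric models are those of \cite{IK,FMS,DIK}, and the endpoints are
viewed as singularities on the unit circle in \cite{DIK}. Our Wronskian plays
the part of an entry of the usual quotient of solution by parametrix. Errors
of the form $n^{-2}|\Im t|^{-N}$ are familiar from random matrix theory
\cite{HT}. The two lemmas of Section~\ref{sec:lemmas} rest on classical
devices; for the second, compare \cite[Section~3.1]{Hormander}.

\medskip
Let $P_n$ be the monic orthogonal polynomials for $w_c$, and let $k_n>0$ be
such that $k_nP_n$ are orthonormal. The recurrence coefficients are defined by
\[
 P_{n+1}(x)=(x-b_n)P_n(x)-a_n^2P_{n-1}(x),\qquad a_n=k_{n-1}/k_n .
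\]
On $\C\setminus[-1,1]$, with $\sqrt{x^2-1}\sim x$ at infinity, put
\[
 \varphi(x)=x+\sqrt{x^2-1},\qquad
 D(x)=\exp\left(\frac{\sqrt{x^2-1}}{2\pi}\int_{-1}^1
 \frac{\log w_c(y)}{\sqrt{1-y^2}}\,\frac{dy}{x-y}\right),\qquad
 D_\infty=D(\infty).
\]

\subsection{Asymptotics away from the interval of orthogonality}

Set $\mu=(\log c)/\pi$, $\lambda=i\mu$, and
\begin{gather*}
 \hbar(x)=\frac{\sqrt{1-x^2}}{2\pi}\;\mathrm{p.v.}\!\int_{-1}^1
 \frac{\log h(y)}{\sqrt{1-y^2}}\,\frac{dy}{y-x},\qquad -1<x<1,\\
 \eta_n=\mu\log(4n)+\frac{n\pi}2+\frac{\beta-\alpha}4\,\pi+\hbar(0),\qquad
 \theta_n=2\bigl(\eta_n-\arg\Gamma(\lambda)\bigr).
\end{gather*}
Here $\arg\Gamma(\lambda)$ is any determination of the argument, and is read
as $-\pi/2$ if $c=1$.\footnote{In \cite{FMS} the argument is said to be taken
in $(-\pi/2,\pi/2)$, which is not always possible. The proofs there use an
actual argument, as we do. A shift by $\pi$ would affect only the overall sign
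in Theorem~\ref{thm:local}.} All the corrections are expressed through the
rational function
\begin{equation}\label{H}
 H_n(z)=-\frac{4\alpha^2-1}{8(z-1)}+\frac{4\beta^2-1}{8(z+1)}
 -\mu\,\frac{z\cos\theta_n+\sin\theta_n-\mu}{z^2+1}.
\end{equation}
Since $\varphi(x)^2+1=2x\varphi(x)$, the function $H_n\circ\varphi$ is the one
called $\mathcal H_n$ in \cite{FMS}.

\begin{thm}\label{thm:outer}
Uniformly on compact subsets of $\overline\C\setminus[-1,1]$,
\[
 \frac{2^nP_n(x)}{\varphi(x)^n}=\frac{D_\infty}{D(x)}\,
 \frac{\varphi(x)^{1/2}}{\sqrt2\,(x^2-1)^{1/4}}
 \left[1+\frac{H_n(\varphi(x))}{n}+\OO\Bigl(\frac1{n^2}\Bigr)\right].
\]
\end{thm}

\begin{thm}\label{thm:rec}
The recurrence coefficients satisfy
\[
 a_n=\frac12-\frac{\mu\sin\theta_n}{2n}+\OO\Bigl(\frac1{n^2}\Bigr),\qquad
 b_n=-\frac{\mu\cos\theta_n}{n}+\OO\Bigl(\frac1{n^2}\Bigr).
\]
\end{thm}

\begin{thm}\label{thm:leading}
The leading coefficients satisfy
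\[
 k_n=\frac{2^n}{\sqrt\pi\,D_\infty}\left[1-\left(\frac{2\alpha^2+2\beta^2-1}{8}
 +\frac\mu2\,(\mu+\sin\theta_{n+1})\right)\frac1n
 +\OO\Bigl(\frac1{n^2}\Bigr)\right].
\]
\end{thm}

\subsection{Local asymptotics}

Let $M(a,b,\zeta)={}_1F_1(a;b;\zeta)$ and
$G(a;\zeta)=e^{-\zeta/2}M(a,1,\zeta)$. For $-1<x<1$ put
\[
 \rho(x)=\mu\log\left(\frac{\arcsin x}{2x}\bigl(1+\sqrt{1-x^2}\bigr)\right)
 -\frac{\alpha+\beta}2\arcsin x+\hbar(x)-\hbar(0),\qquad \rho(0)=0 .
\]
Let $\Upsilon=\sgn(\mu)\sqrt{2c\log c/(c^2-1)}$, with $\Upsilon=1$ if $c=1$.
As the notation suggests, $w_1=w_c/\Xi_c$.

\begin{thm}\label{thm:local}
Uniformly on compact subsets of $(-1,1)$,
\begin{multline*}
 P_n(x)=\frac{D_\infty\Upsilon}{2^{n-1/2}\sqrt{c\,w_1(x)}\,(1-x^2)^{1/4}}\\
 \times\Re\left[e^{i\left(\rho(x)+\frac{\theta_n-\pi-\arcsin x}2\right)}
 G(\lambda;2in\arcsin x)
 \left(1+\frac{\mathcal R_n(x)}n+\OO\Bigl(\frac1{n^2}\Bigr)\right)\right],
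\end{multline*}
where
\[
 \mathcal R_n(x)=H_n\bigl(e^{i\arccos x}\bigr)+\frac{i\mu}{2\arcsin x}
 \left(\mu+e^{-i(2\rho(x)+\theta_n+\arccos x)}\right)
\]
has a removable singularity at $0$. In particular, locally uniformly for
$x\in\R$,
\begin{equation}\label{scaled}
 P_n\Bigl(\frac{\pi x}n\Bigr)=\frac{D_\infty\Upsilon}{2^{n-1/2}\sqrt{c\,h(0)}}
 \Im\left[e^{i\theta_n/2}G(\lambda;2\pi ix)\bigl(1+\OO(1/n)\bigr)\right].
\end{equation}
\end{thm}

The Christoffel--Darboux kernel is $K_n(x,y)=\sum_{m<n}k_m^2P_m(x)P_m(y)$.

\begin{thm}\label{thm:kernel}
Let $c\ne1$. Locally uniformly for $(x,y)\in\C^2$,
\begin{multline*}
 \frac\pi nK_n\Bigl(\frac{\pi x}n,\frac{\pi y}n\Bigr)
 =\frac1{\pi i\,h(0)}\,\frac{\log c}{c^2-1}\\
 \times\frac{G(1+\lambda;2\pi ix)\,G(\lambda;2\pi iy)
 -G(1+\lambda;2\pi iy)\,G(\lambda;2\pi ix)}{x-y}+\OO\Bigl(\frac1n\Bigr),
\end{multline*}
the quotient being defined by continuity for $x=y$.
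\end{thm}

In \cite{FMS} these theorems are used to study the spacing of the zeros and
some properties of ${}_1F_1$. Those deductions do not involve steepest
descent, and we do not repeat them. Section~\ref{sec:analysis} contains the
whole analysis, which ends in Proposition~\ref{prop:main}. In
Section~\ref{sec:proofs} the five theorems are read off from it.

\section{The scalar analysis}\label{sec:analysis}

Throughout, $n\ge1$, $x=\cos t$ and $z=e^{it}$, so that $z=\varphi(x)$ when
$\Im t<0$. We write $F^*(t)=\overline{F(\bar t)}$. Powers are principal, and
the dependence on $n$ is often left implicit.

\subsection{Two lemmas on polynomial growth}\label{sec:lemmas}

Let $\Omega\subset\C$ be open. We write $F_n=\TO(\epsilon_n)$ in $\Omega$ if
for each compact $K\subset\Omega$ there are $C$ and $N$, independent of $n$,
such that
\[
 |F_n(t)|\le C\epsilon_n|\Im t|^{-N},\qquad t\in K\setminus\R .
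\]
Such bounds can be added and multiplied like ordinary $\OO$-bounds.

\begin{lemma}\label{lem:circle}
\emph{(i)} If $F_n$ is holomorphic in $\Omega$ and $F_n=\TO(\epsilon_n)$, then
$F_n=\OO(\epsilon_n)$ locally uniformly in $\Omega$.

\emph{(ii)} An isolated singularity $a\in\R$ of a holomorphic function $F$ is
removable if $F(t)=o(1/|\Im t|)$ as $t\to a$.
\end{lemma}

\begin{proof}
Let $a\in\R$ and $\tau=t-a$. On the circle $|\tau|=r$ we have
$|\tau^2-r^2|=2r|\Im t|$. Hence (i) follows from the maximum principle for
$(\tau^2-r^2)^NF_n$. For (ii), let $F=\sum c_k\tau^k$ and $m\ge0$. As $r\to0$,
\[
 c_{-m-3}-r^2c_{-m-1}=\frac1{2\pi i}\oint_{|\tau|=r}(\tau^2-r^2)\tau^mF\,d\tau=o(r^2),
\]
which forces $c_{-m-1}=0$.
\end{proof}

The next lemma is the quantitative form of Liouville's theorem.

\begin{lemma}\label{lem:liouville}
Let $F_n$ be $2\pi$-periodic and holomorphic in $\C\setminus\R$, bounded as
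$\Im t\to+\infty$ and tending to $0$ as $\Im t\to-\infty$. Suppose that every
real point has a complex neighborhood, independent of $n$, in which $F_n$ is
the sum of a holomorphic function and a remainder $\TO(\epsilon_n)$. Then, for
some $C$ and $N'$,
\[
 |F_n(t)|\le C\epsilon_n\bigl(1+|\Im t|^{-N'}\bigr),\qquad t\in\C\setminus\R .
\]
\end{lemma}

\begin{proof}
Write $F_n=\sum_{k\ge0}c_ke^{ikt}$ above the real axis and
$F_n=-\sum_{k<0}c_ke^{ikt}$ below it. Choose finitely many
$\chi_l\in C_c^\infty(\R)$ whose $2\pi$-translates sum to $1$, each supported
inside a closed square that is centered on $\R$ and lies in one of the given
neighborhoods. For $y>0$,
\[
 2\pi c_ke^{-|k|y}=\sum_l\int_\R\bigl(F_n(\xi+iy)-F_n(\xi-iy)\bigr)
 \chi_l(\xi)e^{-ik\xi}\,d\xi .
\]
Fix $n,k$ and let $y\to0$. The contribution of the holomorphic parts tends to
$0$. In the upper and in the lower half of each square, the remainder is
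holomorphic and $\OO(\epsilon_n|\Im t|^{-N-1/2})$ for some integer $N\ge0$.
Taking a primitive, along the horizontal side farthest from $\R$ and then
vertically, improves the exponent by one. So the remainder has a primitive of
order $N+1$ that is $\OO(\epsilon_n)$. After $N+1$ integrations by parts we
get $|c_k|\le C\epsilon_n(1+|k|)^{N+1}$, and summing the two series gives the
claim with $N'=N+2$.
\end{proof}

\subsection{The Szeg\H{o} function in the angular variable}

In the variable $t$ the weight becomes
\[
 W(t)=2D_\infty^{-2}\,w_c(\cos t)\,|\sin t|,\qquad t\in\R ,
\]
normalized so that $\log W$ has mean zero. Its singular points modulo $2\pi$
are $t_j=j\pi/2$, $j\in\{-1,0,1,2\}$. We attach to them the exponents
\[
 s_0=\alpha+\tfrac12,\qquad s_2=\beta+\tfrac12,\qquad s_{\pm1}=\pm\lambda ,
\]
and note that $\Re s_j>-1/2$. Write $\log h(\cos t)=h_0+2\sum_{k\ge1}h_k\cos kt$.
The series $L(t)=\sum_{k\ge1}h_ke^{-ikt}$ is holomorphic for
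$\Im t<\varepsilon$, with some $\varepsilon>0$. Define
\begin{equation}\label{S}
 S(t)=e^{L(t)}\prod_j\bigl(1-e^{-i(t-t_j)}\bigr)^{s_j},\qquad \Im t<0 .
\end{equation}
As a function of $1/z$, this is an outer function in $H^2$, with real Taylor
coefficients and constant term $1$. Recall that
\begin{equation}\label{polar}
 1-e^{-i\tau}=2\sin(\tau/2)\,e^{i(\pi-\tau)/2},\qquad 0<\tau<2\pi .
\end{equation}
On $\R$, therefore, the two factors with $j=\pm1$ together have squared
modulus $\Xi_c(\cos t)/c$, and $|S|^2$ is a constant multiple of $W$. The
constant is $1$ because $\log|S|$ has mean zero. An outer function is
determined by its modulus and its value at the center, so
\begin{equation}\label{SD}
 SS^*=W\ \text{ on }\R,\qquad
 S=\frac{D(x)}{D_\infty}\,(1-z^{-2})^{1/2}
 =\frac{D(x)}{D_\infty}\,\frac{\sqrt2\,(x^2-1)^{1/4}}{\varphi(x)^{1/2}} .
\end{equation}
We shall also need the argument of $S$ at $t=\pi/2+\tau$, $0<|\tau|<\pi/2$.
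The classical integral
$\mathrm{p.v.}\int_0^\pi\frac{\cos k\xi\,d\xi}{\cos\xi-\cos t}=\pi\frac{\sin kt}{\sin t}$
gives $\hbar(x)=\sum h_k\sin kt=-\Im L(t)$. Hence, by \eqref{polar},
\begin{equation}\label{argS}
 \arg S=-\hbar(x)+\frac{\alpha-\beta}4\,\pi-\frac{\alpha+\beta+1}2\,\tau
 +\mu\log\Bigl|\tan\frac\tau2\Bigr| .
\end{equation}

\subsection{The scalar function}

Let $p(t)=2^nP_n(\cos t)$. This is $2\cos nt$ plus a cosine polynomial of
lower degree. The Fourier coefficients $d_k=d_{-k}$ of $pW$ are real, and by
orthogonality they vanish for $|k|<n$. Moreover,
\begin{equation}\label{nu}
 \nu_n:=d_n=\frac1{4\pi}\int_{-\pi}^\pi p^2W\,dt=\frac{4^n}{\pi D_\infty^2k_n^2}.
\end{equation}
The function of the second kind is
\[
 q(t)=\sum_{k\ge n}d_ke^{ikt},\qquad \Im t>0 .
\]
It is the Cauchy integral of $pW$ over the unit circle. By the
Sokhotskii--Plemelj formulas it is continuous up to $\R$ away from the
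singular points, and $q+q^*=pW$ there. Since $d_k\to0$ as $k\to\infty$, we also
have, for fixed $n$, $q(t)=o(1/\Im t)$ uniformly as $\Im t\to0$.

The object of the analysis is
\begin{equation}\label{f}
 f(t)=\begin{cases}
 e^{-int}\,p(t)\,S(t), & \Im t<0,\\
 e^{-int}\,q(t)/S^*(t), & \Im t>0 .
 \end{cases}
\end{equation}
Below the axis, $f$ is a power series in $1/z$ with constant term $1$. Above
it, $f$ is a power series in $z$ with constant term $\nu_n$.

Comparing $P_n$ with the monic Chebyshev polynomial gives
$\int p^2W\le\int(2\cos nt)^2W\le4\int W$, all integrals being over a period.
By Parseval's identity, the coefficients of $f$ below the axis are bounded
uniformly in $n$. So are the $d_k$, by the Cauchy--Schwarz inequality. Finally,
$1/S^*$ grows at most like a power of $1/\Im t$, by \eqref{S}. Thus
\begin{equation}\label{apriori}
 f=\TO(1)\quad\text{in }\C .
\end{equation}

\subsection{The local model}

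Fix one of the four points $t_j$, and write
\[
 s=s_j,\quad b=1+s+\bar s>0,\quad \tau=t-t_j,\quad \zeta=2in\tau,\quad
 \Omega=\Omega_j=\{|\Re\tau|<\pi/2,\ |\Im\tau|<\varepsilon\}.
\]
The rectangles $\Omega_j$ and their $2\pi$-translates cover $\R$. The parts of
$\Omega$ above and below the real axis are denoted by $\Omega^+$ and
$\Omega^-$. In $\Omega^-$, where $\Re\zeta>0$, set
\begin{equation}\label{E}
 E=e^{int_j}\zeta^s/S .
\end{equation}
By \eqref{S}, $E$ is $e^{int_j}(2n)^s$ times a function that does not depend on
$n$ and extends holomorphically, without zeros, to $\Omega$. Consequently
$S=e^{int_j}\zeta^s/E$ and $S^*=e^{-int_j}(-\zeta)^{\bar s}/E^*$ both continue
to $\Omega\setminus\{\Re\tau=0\}$. The quotients $S/S^*$ and $S^*/S$, and the
holomorphic function
\[
 \omega=\omega_j=\kappa\,\frac{E^*}E,\qquad
 \kappa=\frac{\Gamma(1+s)}{\Gamma(\bar s)}\quad(\kappa=0\text{ if }s=0),
\]
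are bounded on compact subsets of $\Omega$, uniformly in $n$.

We use three facts about Kummer's functions $M$ and $U$, for $b>0$ and
non-real $\zeta$; see \cite[13.2.41, 13.7.3 and \S13.2(iii)]{DLMF}:
\begin{align}
 \frac{M(a,b,\zeta)}{\Gamma(b)}&=\frac{(-\zeta)^{-a}\zeta^a}{\Gamma(b-a)}\,U(a,b,\zeta)
 +\frac{\zeta^{a-b}(-\zeta)^{b-a}}{\Gamma(a)}\,e^\zeta\,U(b-a,b,-\zeta),
 \label{connection}\\
 \zeta^aU(a,b,\zeta)&=1-\frac{a(a-b+1)}\zeta+\OO(\zeta^{-2}),\qquad \zeta\to\infty,
 \label{Ularge}\\
 U(a,b,\zeta)&=\OO\bigl((1+|\zeta|^{1-b})\log(1/|\zeta|)\bigr),\qquad \zeta\to0 .
 \label{Usmall}
\end{align}
Both estimates are uniform in $\arg\zeta\in(-\pi,\pi)$. Put
\[
 A=\zeta^{\bar s}\,U(\bar s,b,\zeta),\qquad B=-(-\zeta)^s\,U(1+s,b,-\zeta).
\]
By \eqref{Ularge} and \eqref{Usmall}, there is $N\ge2$ such that
$A-1-|s|^2/\zeta$ and $B-1/\zeta$ are $\OO(|\zeta|^{-2}+|\zeta|^{-N})$ for all
non-real $\zeta$. Since $|\zeta|\ge2n|\Im t|$, this gives
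\begin{equation}\label{AB}
 A=1+\frac{|s|^2}\zeta+\TO(n^{-2}),\qquad B=\frac1\zeta+\TO(n^{-2}),\qquad
 \frac1\zeta=\TO(n^{-1}).
\end{equation}

The model for $p$ is the function
\begin{equation}\label{u}
 u=\frac{\Gamma(1+s)}{\Gamma(b)}\,E^*e^{-\zeta/2}M(\bar s,b,\zeta),
\end{equation}
holomorphic in $\Omega$. Since $e^{int}=e^{int_j}e^{\zeta/2}$, formula
\eqref{connection} with $a=\bar s$ says that
\begin{equation}\label{usplit}
 u=\frac{e^{-int}}{S^*}\,A+\frac{e^{int}}{S}\,\omega B,\qquad \Re\tau\ne0 .
\end{equation}
Therefore the functions
\[
 u_-=e^{-int}SA\ \text{ in }\Omega^-,\qquad u_+=e^{int}S^*\omega B\ \text{ in }\Omega^+
\]
are holomorphic and satisfy $u_++u_-=uW$ on $\Omega\cap\R\setminus\{t_j\}$. For
fixed $n$, \eqref{Usmall} shows that
$u_\pm=\OO\bigl((1+|\tau|^{b-1})\log(1/|\tau|)\bigr)=o(1/|\tau|)$ as $\tau\to0$.

We now compute the constants. For $j=1$ and real $t\in(0,\pi)$ we have
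$\tau=-\arcsin x$, $|\tan(\tau/2)|=|x|/(1+\sqrt{1-x^2})$ and
$|\zeta^\lambda|^2=\Xi_c(x)/c$. Substituting \eqref{SD} and \eqref{argS} in
\eqref{E}, we find
\begin{equation}\label{E1}
 E=\frac{D_\infty\,e^{i(\eta_n+\rho(x)-\frac12\arcsin x)}}
 {\sqrt{2c\,w_1(x)}\,(1-x^2)^{1/4}} .
\end{equation}
Here $\kappa=\lambda e^{2i\arg\Gamma(\lambda)}$, so
\begin{equation}\label{omega1}
 \omega_1=\lambda\,e^{-i(2\rho(x)+\theta_n-\arcsin x)}
 =-\mu\,e^{-i(2\rho(x)+\theta_n+\arccos x)} .
\end{equation}

\begin{lemma}\label{lem:poles}
For each $j$, the function $H_n(z)/n-(\omega-|s|^2)/\zeta$ is holomorphic in
$\Omega_j$.
\end{lemma}

\begin{proof}
Put $r_j=\omega_j(t_j)-|s_j|^2$. Since $1/\zeta$ and $1/(2n(e^{i\tau}-1))$ have
the same principal part at $\tau=0$, it suffices to check that
\begin{equation}\label{partial}
 H_n(z)=\sum_j\frac{r_j}{2(ze^{-it_j}-1)} .
\end{equation}
The Taylor coefficients of $S$ are real, that is,
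$S(-\bar t)=\overline{S(t)}$. For $j=0,2$ this makes $E$ real on the line
$\Re\tau=0$, so $\omega_j(t_j)=\kappa=s_j$. Hence $r_0=\frac14-\alpha^2$ and
$r_2=\frac14-\beta^2$, which gives the first two terms of \eqref{H}. The same
symmetry gives $r_{-1}=\overline{r_1}$, and $r_1=i\mu e^{-i\theta_n}-\mu^2$ by
\eqref{omega1}. The terms $j=\pm1$ of \eqref{partial} add up to
$-(z\Im r_1+\Re r_1)/(z^2+1)$, which is the last term of \eqref{H}.
\end{proof}

\subsection{The Wronskian}

Call $(v,v_+,v_-)$ a \emph{solution} if
\begin{itemize}
\item $v$ is holomorphic in $\Omega$, and $v_\pm$ is holomorphic in $\Omega^\pm$;
\item $v_\pm$ is continuous up to $\Omega\cap\R\setminus\{t_j\}$, and
$v_++v_-=vW$ there;
\item $v_\pm=o(1/|\Im t|)$ as $t\to t_j$.
\end{itemize}
We have three solutions: $(p,q,q^*)$, $(u,u_+,u_-)$ and
$(u^*,(u_-)^*,(u_+)^*)$. The Wronskian of two solutions $v$ and $w$ is
\[
 [v,w]=vw_--wv_-\ \text{ in }\Omega^-,\qquad [v,w]=wv_+-vw_+\ \text{ in }\Omega^+ .
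\]
On the real axis the two expressions differ by $v\,wW-w\,vW=0$. By Morera's
theorem and Lemma~\ref{lem:circle}(ii), \emph{$[v,w]$ is holomorphic in
$\Omega$}.

Let $R=[p,u]$. By \eqref{f}, $R=Af-(e^{-int}Su)f^*$ in $\Omega^-$ and
$R=(e^{int}S^*u)f-\omega Bf^*$ in $\Omega^+$. Inserting \eqref{usplit} we
obtain, for $\Re\tau\ne0$,
\[
 R=Af-\omega Bf^*+\begin{cases}
 -e^{-2int}\,(S/S^*)\,Af^* & \text{in }\Omega^-,\\
 \phantom{-}e^{2int}\,(S^*/S)\,\omega Bf & \text{in }\Omega^+ .
 \end{cases}
\]
In both cases the exponential has modulus $e^{-2n|\Im t|}\le(n|\Im t|)^{-2}$.
So \eqref{apriori} and \eqref{AB} yield the key relation
\begin{equation}\label{key}
 f=R+\frac{\omega f^*-|s|^2f}{\zeta}+\TO(n^{-2})\quad\text{in }\Omega ,
\end{equation}
the bound extending to $\Re\tau=0$ by continuity.

The polynomial is recovered exactly from $R$. Indeed, \eqref{usplit} gives
$[u^*,u]=AA^*-|\kappa|^2BB^*$, which is a function of $\zeta$ alone. It is
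holomorphic in $2in(\Omega-t_j)$ for every $n$, hence entire, and it tends to
$1$ at infinity by \eqref{Ularge}. Thus
\begin{equation}\label{one}
 [u^*,u]=1 .
\end{equation}
From the definition of the Wronskian, $R^*=[u^*,p]$ and
$p\,[u^*,u]=u^*[p,u]+u\,[u^*,p]$. Hence
\begin{equation}\label{recover}
 p=u^*R+uR^*\quad\text{in }\Omega .
\end{equation}

\subsection{Final step}

\begin{proposition}\label{prop:main}
There are $C$ and $N$ such that, for all $n$ and all $t\in\C\setminus\R$,
\begin{equation}\label{fexp}
 \left|f(t)-1-\frac{H_n(z)}n\right|\le\frac C{n^2}\bigl(1+|\Im t|^{-N}\bigr).
\end{equation}
Moreover, locally uniformly in each $\Omega_j$,
\begin{equation}\label{Rexp}
 R=1+\frac{H_n(z)}n-\frac{\omega-|s|^2}\zeta+\OO\Bigl(\frac1{n^2}\Bigr)
 =1+\OO\Bigl(\frac1n\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{apriori} and \eqref{key}, $f-1=(R-1)+\TO(n^{-1})$ in each $\Omega_j$.
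Lemma~\ref{lem:liouville} gives $f=1+\TO(n^{-1})$, and so also
$f^*=1+\TO(n^{-1})$. Substituting this in the right side of \eqref{key}, we get
\begin{equation}\label{second}
 f-1-\frac{H_n(z)}n=\left\{R-1-\frac{H_n(z)}n+\frac{\omega-|s|^2}\zeta\right\}
 +\TO(n^{-2}).
\end{equation}
The expression in braces is holomorphic in $\Omega_j$ by
Lemma~\ref{lem:poles}. Since $H_n(\infty)=0$, Lemma~\ref{lem:liouville} applies
again and gives \eqref{fexp}. Now \eqref{second} shows that the expression in
braces is $\TO(n^{-2})$, and \eqref{key} shows that $R-1=\TO(n^{-1})$.
Lemma~\ref{lem:circle}(i) turns these bounds into \eqref{Rexp}.
\end{proof}

\begin{remark}
Formulas \eqref{recover} and \eqref{Rexp}, for $j=0,1,2$, describe $P_n$ in a
complex neighborhood of the whole interval, endpoints included. Together with
\eqref{fexp} they cover the entire plane.
\end{remark}

\section{Asymptotic analysis. Proof of the theorems}\label{sec:proofs}

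\subsection{Asymptotics off the interval. Proof of Theorem~\ref{thm:outer}}

For $\Im t<0$ we have $2^nP_n(x)/\varphi(x)^n=f(t)/S(t)$. The theorem is
therefore \eqref{fexp} combined with \eqref{SD}.\qed

\subsection{The coefficients. Proof of Theorems~\ref{thm:rec} and~\ref{thm:leading}}

Letting $\Im t\to+\infty$ in \eqref{fexp} gives
\[
 \nu_n=1+\frac{H_n(0)}n+\OO(n^{-2}),\qquad
 H_n(0)=\frac{2\alpha^2+2\beta^2-1}4+\mu(\mu-\sin\theta_n).
\]
Note that $\theta_{n+1}=\theta_n+\pi+\OO(1/n)$. By \eqref{nu},
$k_n=2^n/(D_\infty\sqrt{\pi\nu_n})$, and Theorem~\ref{thm:leading} follows.
Likewise,
\[
 a_n=\frac12\sqrt{\frac{\nu_n}{\nu_{n-1}}}
 =\frac12-\frac{\mu(\sin\theta_n-\sin\theta_{n-1})}{4n}+\OO(n^{-2})
 =\frac12-\frac{\mu\sin\theta_n}{2n}+\OO(n^{-2}).
\]
Next write $P_n(x)=x^n+\ell_nx^{n-1}+\cdots$ and $S=1+\sigma/z+\cdots$, so that
$f=1+(2\ell_n+\sigma)/z+\cdots$ for $|z|>1$. Integrating \eqref{fexp} over
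$|z|=2$ gives
\[
 2\ell_n+\sigma=\frac1n\left(\frac{\beta^2-\alpha^2}2-\mu\cos\theta_n\right)+\OO(n^{-2}).
\]
Hence $b_n=\ell_n-\ell_{n+1}=-\mu\cos\theta_n/n+\OO(n^{-2})$.\qed

\subsection{Asymptotics on the interval. Proof of Theorem~\ref{thm:local}}

Take $j=1$ and $t=\arccos x$. Then $s=\lambda$, $b=1$ and
$\zeta=-2in\arcsin x$, and \eqref{u} gives
\begin{equation}\label{ustar}
 u^*=\Gamma(1-\lambda)\,E\;G(\lambda;2in\arcsin x).
\end{equation}
For real $x$, \eqref{recover} reads $P_n(x)=2^{1-n}\Re(u^*R)$. The identities
$\Gamma(1-\lambda)=-\lambda\Gamma(-\lambda)$ and
$|\Gamma(i\mu)|^2=\pi/(\mu\sinh\pi\mu)$ give
\[
 \Gamma(1-\lambda)=-i\,\Upsilon\,e^{-i\arg\Gamma(\lambda)},
\]
which also holds for $c=1$ by our conventions. The factor $E$ is given by
\eqref{E1}. By \eqref{Rexp} and \eqref{omega1},
$R=1+\mathcal R_n(x)/n+\OO(n^{-2})$, and $\mathcal R_n$ is regular at $0$ by
Lemma~\ref{lem:poles}. This proves the first formula.

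For \eqref{scaled}, replace $x$ by $\pi x/n$ and use $R=1+\OO(1/n)$. The error
made in the argument of $G$ can be written as a relative error because
$G(\lambda;\cdot)$ has no zeros on $i\R$. Indeed, $G(\lambda;0)=1$, and any
other zero would make $u^*$ and $u$ vanish at a real point of
$\Omega\setminus\{t_1\}$ for large $n$, contradicting \eqref{one}.\qed

\subsection{The Christoffel--Darboux kernel. Proof of Theorem~\ref{thm:kernel}}

Let $g(x)=G(\lambda;2\pi ix)$. Kummer's transformation
$M(a,b,\zeta)=e^\zeta M(b-a,b,-\zeta)$ gives $g^*(x)=G(1+\lambda;2\pi ix)$. Let
$\gamma_n=\Gamma(1-\lambda)E(t_1)$. By \eqref{E1},
\[
 |\gamma_n|^2=\frac{D_\infty^2}{h(0)}\,\frac{\log c}{c^2-1},\qquad
 \gamma_{n-1}=-i\gamma_n+\OO(1/n).
\]
Formulas \eqref{recover}, \eqref{Rexp} and \eqref{ustar} hold for complex $t$.
They give, for $m\in\{n-1,n\}$ and locally uniformly for $x\in\C$,
\[
 2^mP_m(\pi x/n)=\gamma_m\,g(x)+\overline{\gamma_m}\,g^*(x)+\OO(1/n).
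\]
Also $2^{1-2n}k_{n-1}^2=1/(2\pi D_\infty^2)+\OO(1/n)$ by
Theorem~\ref{thm:leading}. The Christoffel--Darboux formula
\[
 (x-y)K_n(x,y)=k_{n-1}^2\bigl(P_n(x)P_{n-1}(y)-P_n(y)P_{n-1}(x)\bigr)
\]
now yields
\[
 (x-y)\,\frac\pi nK_n\Bigl(\frac{\pi x}n,\frac{\pi y}n\Bigr)
 =\frac{2i|\gamma_n|^2}{2\pi D_\infty^2}\,\bigl(g(x)g^*(y)-g(y)g^*(x)\bigr)+\OO(1/n).
\]
The remainder is entire in $x$ and vanishes at $x=y$. By the maximum principle
it remains $\OO(1/n)$, locally uniformly, after division by $x-y$.\qed

\end{document}
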